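\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\title[Tunneling between Majorana modes]{Tunneling between Majorana zero modes in a chiral $p$-wave superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bogoliubov--de Gennes operator of a planar chiral $p$-wave superconductor with distant vortices, each carrying one Majorana zero mode. For two vortices we prove an asymptotic formula for the splitting of these modes, and show that it vanishes at infinitely many separations. For finite or infinite dilute configurations we derive the Majorana tight-binding model, with sharp hopping coefficients and the flux rule of Grosfeld and Stern.
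\end{abstract}

\maketitle

\section{Introduction}

A vortex in a chiral $p$-wave superconductor binds a state of zero energy, called a Majorana mode \cite{KS,RG,GR}. These modes give the vortices their non-Abelian statistics \cite{Iv}. When several vortices are present, tunneling moves the energies away from zero, and this limits their use as a quantum memory. For two vortices, an exponentially small and oscillating splitting was predicted in \cite{CLGD09}, and refined in \cite{CLGD10,MM}. Arrays of vortices are usually described by a tight-binding model, whose signs obey a rule proposed in \cite{GS}; see \cite{Bi,LF,LLPT}. These works use trial functions and numerics, and they do not all agree. To our knowledge, neither the splitting formula nor the tight-binding model has been proved.

We prove both here, in the limit of large separation. The vortices need not form a regular pattern, and their superflow need not be screened. The operator is not semibounded, and each vortex perturbs the others by a long-range term, so the usual theory of multiple wells \cite{HS} does not apply as it stands. Our main tool is an Agmon estimate with the exact decay rate, which holds uniformly in the configuration.\\

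Fix $\kappa,k>0$ and set $\mu=\kappa^2+k^2$. Given a smooth order parameter $\psi:\R^2\to\C$ and a smooth vector potential $A$, the Bogoliubov--de Gennes operator on $L^2(\R^2;\C^2)$ is
\begin{equation}\label{eq:H}
H=\begin{pmatrix}(-i\nabla-A)^2-\mu&-\kappa\{\psi,\partial_+\}\\ \kappa\{\overline\psi,\partial_-\}&-(-i\nabla+A)^2+\mu\end{pmatrix},
\end{equation}
where $\partial_\pm=\partial_1\pm i\partial_2$ and $\{\cdot,\cdot\}$ is the anticommutator. It anticommutes with the conjugation $\mathcal C(u_1,u_2)=(\overline u_2,\overline u_1)$, so its spectrum is symmetric. With $\tau=\mathrm{diag}(1,-1)$, the change of gauge $(\psi,A)\to(e^{2i\vartheta}\psi,A+\nabla\vartheta)$ conjugates $H$ by $e^{i\vartheta\tau}$.

A single vortex of winding number $n=\pm1$ is given in polar coordinates by
\[\psi_0=f(r)e^{in\theta},\qquad A_0=\tfrac n2\,a(r)\nabla\theta ,\]
and we call $H_0$ the corresponding operator.

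\begin{assumption}\label{as:1} The vortex has the following properties.
\begin{itemize}
\item $\psi_0$ and $A_0$ are smooth on $\R^2$, and $f>0$ on $(0,\infty)$.
\item As $r\to\infty$, $|f-1|+|f'|=\cO(r^{-2})$ and $a^{(j)}=\cO(r^{-j})$ for $j=0,1,2$.
\item The kernel of $H_0$ has dimension at most one.
\end{itemize}
\end{assumption}

The last condition excludes accidental zero modes. It holds whenever $n=-1$ and $|a|\le2\kappa rf$, for instance if $n=-1$ and there is no magnetic field. For $n=\pm1$ and $0\le a\le1$, it holds after an arbitrarily small change of $a$. See Proposition \ref{prop:nondeg}.

The kernel is then spanned by a normalized function $\Psi$, whose radial profile behaves like $Kr^{-1/2}e^{-\kappa r}\cos(kr+\delta)$ with $K>0$ (Lemma \ref{lem:zero}). We define
\begin{equation}\label{eq:t}
t(L)=2\sqrt{2\pi}\,\frac{kK^2}{\mu^{1/4}}\,\frac{e^{-\kappa L}}{\sqrt L}\,\sin(kL+\alpha),\qquad \alpha=2\delta+\frac12\arctan\frac k\kappa .
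\end{equation}

\begin{theorem}\label{thm:two}
Under Assumption \ref{as:1}, let $\psi=\psi_0\,\psi_0(\cdot-\gamma)$ and $A=A_0+A_0(\cdot-\gamma)$, with $\gamma=(R,0)$. There is $c_0>0$ such that, for large $R$, the spectrum of $H$ in $[-c_0,c_0]$ consists of two eigenvalues $\pm E(R)$, counted with multiplicity, and
\[E(R)=|t(R)|+\cO\big(R^{-5/4}e^{-\kappa R}\big).\]
Moreover, for every large integer $j$, $E$ vanishes at a point $R_j=(j\pi-\alpha)/k+\cO(j^{-3/4})$.
\end{theorem}

We now allow a finite or infinite set $\Gamma\subset\R^2$ of vortices, at mutual distances at least $R$.

\begin{assumption}\label{as:2}
The zero set of $\psi$ is $\Gamma$. For each $\gamma\in\Gamma$, the quotient $q_\gamma=\psi/\psi_0(\cdot-\gamma)$ extends smoothly to $\gamma$ with a non-zero value. The gauge invariant quantities
\[\rho_\gamma=|q_\gamma|,\qquad b_\gamma=A-A_0(\cdot-\gamma)-\tfrac12\nabla\arg q_\gamma\]
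satisfy, on the Voronoi cell of $\gamma$,
\begin{equation}\label{eq:as2}
|\rho_\gamma-1|+|\nabla\rho_\gamma|+|b_\gamma|^2+|\nabla b_\gamma|+|\nabla^2b_\gamma|\le MR^{-2}.
\end{equation}
\end{assumption}

For finite $\Gamma$, the usual choice $\psi=\prod_\gamma\psi_0(\cdot-\gamma)$, $A=\sum_\gamma A_0(\cdot-\gamma)$ satisfies this assumption, with $M$ depending on $\#\Gamma$. If $1-f$ and $1-a$ decay exponentially together with their derivatives, the same superposition of the moduli and of the fields $A_0-\frac n2\nabla\theta$ gives examples for every $\Gamma$.

Fix $\eta\in(0,\frac14]$. We call a pair of distinct vortices $\gamma,\gamma'$ a \emph{link} if $|\gamma-\gamma'|\le R/\eta$ and all the other vortices are at distance at least $\eta R$ from the segment $[\gamma,\gamma']$. Throughout the paper, constants depend only on $\kappa,k,\psi_0,A_0,M$ and $\eta$.

\begin{theorem}\label{thm:main}
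Under Assumptions \ref{as:1} and \ref{as:2}, there are $c_0,C,R_0>0$ such that the following holds for $R\ge R_0$. There exist a real antisymmetric matrix $T$ indexed by $\Gamma$ and a unitary map $U$ from $\ell^2(\Gamma)$ onto the range of $\mathbf 1_{[-c_0,c_0]}(H)$ such that
\begin{equation}\label{eq:red}
U^*HU=B_1\,(iT)\,B_2,\qquad \|B_1-1\|+\|B_2-1\|\le C/R .
\end{equation}
The matrix $T$ has the following properties.
\begin{enumerate}[\rm(i)]
\item For all $\gamma,\gamma'$, we have $|T_{\gamma\gamma'}|\le Ce^{-(\kappa-C/R)|\gamma-\gamma'|}$.
\item For each link, of length $L$, there is a sign $s_{\gamma\gamma'}=-s_{\gamma'\gamma}=\pm1$ such that
\[\big|T_{\gamma\gamma'}-s_{\gamma\gamma'}\,t(L)\big|\le CR^{-5/4}e^{-\kappa L}.\]
\item Let $\gamma_1,\dots,\gamma_N,\gamma_{N+1}=\gamma_1$ run counterclockwise around a simple polygon whose sides are links, and which has $N_0$ vortices in its interior. Then
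\[\prod_{j=1}^N\big(i\,s_{\gamma_{j+1}\gamma_j}\big)=i^{N-2}(-1)^{N_0}.\]
\end{enumerate}
\end{theorem}

The error in \eqref{eq:red} is multiplicative. If $\Gamma$ is finite, the singular values of $U^*HU$ and of $iT$ therefore agree up to a factor $1+\cO(1/R)$. Both spectra are symmetric, so the same is true of the eigenvalues, however small they are.

For an infinite lattice we obtain infinitely many topological transitions as the spacing grows. Following \cite{ASS,BES}, the Chern number of a projection $P$ is the Fredholm index of $PZP$ on $\operatorname{Ran}P$. Here $Z(x)=(x-x_0)/|x-x_0|$, seen as a complex number, and we take for $x_0$ the center of a lattice triangle.

\begin{corollary}\label{cor}
In Theorem \ref{thm:main}, let $\Gamma$ be a triangular lattice of spacing $R$. Assume that $R$ is large and that $|\sin(kR+\alpha)|\ge R^{-1/2}$. Then the spectrum of $H$ in $[-c_0,c_0]$, divided by $|t(R)|$, is within Hausdorff distance $\cO(R^{-1/4})$ of $[-2\sqrt3,-\sqrt3]\cup[\sqrt3,2\sqrt3]$. The Chern number of $\mathbf 1_{[-c_0,0)}(H)$ is $\nu_0\operatorname{sign}t(R)$, where $\nu_0=\pm1$ is a universal sign.
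\end{corollary}

The behavior $R^{-1/2}e^{-\kappa R}\cos(kR+\pi/4)$ was found in \cite{CLGD09}, for weak coupling $k\gg\kappa$. For general coupling, the formula of \cite{MM} is purely oscillating. That of \cite{CLGD10} has an additional non-oscillating term, which fixes the sign of the splitting for some parameters. Theorem \ref{thm:two} shows that there is no such term. Property (iii) is the rule of \cite{GS}. It was tested numerically on regular lattices in \cite{LF}, and for disordered ones it is taken as a hypothesis, for instance in \cite{PPF} for a related model. Transitions as in Corollary \ref{cor} were studied numerically for Kitaev's honeycomb model in \cite{LLPT}. The closest rigorous results concern scalar magnetic Schr\"odinger operators. In that setting, a tunneling formula for radial wells is proved in \cite{Mo}, wells with vanishing splitting are constructed in \cite{FSW,BFG}, and a tight-binding reduction preserving the Chern number is given in \cite{SW}.\\

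\textit{Remark 1.} By (ii), the size of a hopping coefficient does not depend on the other vortices, at leading order. This is not evident, since they create a superflow of size $1/R$ along a link of length $R$. If one freezes their phases at the two cores, one finds an extra trigonometric factor, which may even vanish \cite{Bi}. In our limit this factor is absent, because the superflow can be removed to first order by the matrix conjugation \eqref{eq:normal}. For example, three vortices at the corners of an equilateral triangle of side $R$ give the eigenvalues $0$ and $\pm\sqrt3\,|t(R)|+\cO(R^{-5/4}e^{-\kappa R})$.\\

\textit{Remark 2.} As in \cite{CLGD09,MM}, the pair $(\psi,A)$ is prescribed and not determined self-consistently. We only treat the oscillating regime $\mu>\kappa^2$, and our estimates are not uniform as $k/\kappa\to\infty$. For $n=1$ and $a=0$, the last condition in Assumption \ref{as:1} remains a hypothesis.\\

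\textit{Strategy.} Away from the cores, $\tau H$ is conjugate to a product of two Dirac operators with complex spectral parameters, up to short-range terms. In Section \ref{sec:single} we deduce a sharp Agmon estimate for one vortex. In Section \ref{sec:multi} we extend it to all configurations, and define $T$ by a Grushin problem (see \cite{SZ} for this method). In Section \ref{sec:hop} we write $T_{\gamma\gamma'}$ as a flux through lines separating $\gamma$ from $\gamma'$, following \cite{HS}. The explicit tails of the zero modes turn this flux into a complex Gaussian integral. This way of evaluating an oscillating hopping coefficient appears in \cite{CLGD09,MM}, and rigorously for magnetic wells in \cite{Mo}.

\section{The single vortex problem}\label{sec:single}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\nabla_A=\nabla-i\tau A$, and
\[|u|_1=\big(|u|^2+|\nabla_Au|^2\big)^{1/2}.\]
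Scalar products are antilinear on the left. Under our assumptions $\psi$ and $(\nabla-2iA)\psi$ are bounded, so the off-diagonal part of $Hu$ is pointwise $\cO(|u|_1)$. Hence $H$ is essentially self-adjoint on $C_c^\infty$, with the same domain as its diagonal part. Given a positive function $\omega$ and a weight $\Phi$, we use the norms
\[\|u\|_+=\big\|\omega^{1/2}e^{\Phi}|u|_1\big\|_{L^2},\qquad \|u\|_-=\big\|\omega^{-1/2}e^{\Phi}u\big\|_{L^2}.\]

\subsection{An Agmon estimate outside the cores}

In this subsection $(\psi,A)$ is arbitrary. Where $\psi\neq0$, we set
\[\rho=|\psi|,\qquad p=A-\tfrac12\nabla\arg\psi,\qquad \beta=|\rho-1|+|\nabla\rho|+|p|^2+|\nabla p|+|\nabla^2p| .\]
Locally we can pass to the \emph{real gauge}, in which $(\psi,A)$ becomes $(\rho,p)$. For $b\in\R^2$, let
\[\sigma(b)=\begin{pmatrix}0&b_1+ib_2\\ b_1-ib_2&0\end{pmatrix},\qquad \cD=\sigma(\nabla),\qquad X(b)=-\frac i{2\kappa}\tau\sigma(b).\]
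Then $\{\sigma(b),\sigma(b')\}=2b\cdot b'$, $\tau\sigma(b)=-\sigma(b)\tau$ and $\cD^2=\Delta$. In operator identities, $\cO(\beta)$ denotes a first order differential operator with coefficients bounded by $C\beta$. In the real gauge,
\begin{equation}\label{eq:real}
\tau H=-(\nabla-i\tau p)^2-\mu-\kappa\{\rho,\cD\}=\cL+2i\tau\,p\cdot\nabla+\cO(\beta),
\end{equation}
where
\[\cL=-\Delta-2\kappa\cD-\mu=-(\cD+\kappa+ik)(\cD+\kappa-ik).\]
For a vector field $b$, the anticommutation relations give
\begin{equation}\label{eq:comm}
[\cL,X(b)]=-2i\tau\,b\cdot\nabla+\cO\big(|\nabla b|+|\nabla^2b|\big).
\end{equation}
Therefore, where $\beta\le1$,
\begin{equation}\label{eq:normal}
\tau H\,(1+X(p))=(1+X(p))\,\cL+\cO(\beta).
\end{equation}

\begin{lemma}\label{lem:ext}
There are $\varepsilon_0,C>0$, depending only on $\kappa$ and $k$, with the following property. Let $\omega:\R^2\to(0,\kappa]$ and $\Phi$ be Lipschitz functions with $|\nabla\omega|\le2\omega$ and $|\nabla\Phi|\le\kappa-\omega$. If $u\in C_c^\infty$ is supported in an open set where $\psi\ne0$ and $\beta\le\varepsilon_0\omega$, then $\|u\|_+\le C\|Hu\|_-$.
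\end{lemma}

\begin{proof}
In the real gauge, $u$ is only defined up to a sign. All the integrands below are quadratic, so they are globally defined and we may integrate by parts. For $\varepsilon_0$ small we have $\|X(p)\|\le\frac12$, and we write $u=(1+X(p))v$. The functions $v_\pm=(\cD+\kappa\pm ik)v$ satisfy $(\cD+\kappa\mp ik)v_\pm=-\cL v$. Since $\sigma(b)$ is Hermitian with norm $|b|$,
\[-\operatorname{Re}\int e^{2\Phi}\langle v_\pm,\cL v\rangle=\int e^{2\Phi}\big(\kappa|v_\pm|^2-\langle v_\pm,\sigma(\nabla\Phi)v_\pm\rangle\big)\ge\int\omega e^{2\Phi}|v_\pm|^2 .\]
With $\varpi=\omega^{1/2}e^\Phi$, this gives $\|\varpi v_\pm\|\le\|\cL v\|_-$. Both $v$ and $\cD v$ are linear combinations of $v_+$ and $v_-$. Moreover $\|\nabla(\varpi v)\|=\|\cD(\varpi v)\|$ and $|\nabla\varpi|\le(\kappa+1)\varpi$. Thus, using \eqref{eq:normal},
\[\|\varpi(|v|+|\nabla v|)\|\le C\|\cL v\|_-\le C\|Hu\|_-+C\varepsilon_0\|\varpi(|v|+|\nabla v|)\| .\]
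We absorb the last term, and conclude since $|u|_1\le C(|v|+|\nabla v|)$.
\end{proof}

For the single vortex, $p$ equals $p_0=\frac n2(a-1)\nabla\theta$, and $\beta=\cO(r^{-2})$. Taking $\omega=\kappa$ and $\Phi=0$, we get $\|u\|\le C\|H_0u\|$ for $u$ supported outside a large disc. By local compactness, $0$ is not in the essential spectrum of $H_0$.

\subsection{The zero mode}

Let $\ell=(n+1)/2$ and $m=\ell-na/2$. For each integer $j$, the operator $H_0$ preserves the sector of functions $(u_1(r)e^{i(j+\ell)\theta},u_2(r)e^{i(j-\ell)\theta})$. Set
\[\mathcal M_j=-\partial_r^2-\frac1r\partial_r+\frac{j^2+m^2}{r^2}-\mu,\qquad Q=\kappa\Big(2f\partial_r+f'+\frac fr\Big).\]
In $L^2(r\dd r)$, $\mathcal M_j$ is formally symmetric and $Q$ is formally antisymmetric. In terms of $u_\pm=u_1\pm u_2$, the equation $H_0u=0$ in sector $j$ reads
\begin{equation}\label{eq:sector}
(\mathcal M_j\mp Q)u_\pm+2j\Big(\frac m{r^2}\mp\frac{\kappa f}r\Big)u_\mp=0 .
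\end{equation}
We also write $e(\Theta)=(e^{i\Theta},e^{-i\Theta})$. The following computation goes back to \cite{GR} for $a=0$. It does not use the last condition of Assumption \ref{as:1}.

\begin{lemma}\label{lem:zero}
The kernel of $H_0$ in sector $0$ is spanned by a normalized function $\Psi=g(r)e(\ell\theta)$, with $g$ real. There are $K>0$ and $\delta\in\R$ such that, as $r\to\infty$,
\begin{equation}\label{eq:tail}
\begin{aligned}
g(r)&=r^{-1/2}e^{-\kappa r}\big(K\cos(kr+\delta)+\cO(r^{-1})\big),\\
g'(r)+\kappa g(r)&=-r^{-1/2}e^{-\kappa r}\big(kK\sin(kr+\delta)+\cO(r^{-1})\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
With $F(r)=\int_0^rf$, we have $\mathcal M_0\mp Q=e^{\mp\kappa F}(\mathcal M_0+\kappa^2f^2)e^{\pm\kappa F}$. If $w$ is a non-zero real solution of $(\mathcal M_0+\kappa^2f^2)w=0$, then $y=r^{1/2}w$ solves $y''+(k^2+\cO(r^{-2}))y=0$. By variation of constants, $y$ and $y'$ agree up to $\cO(r^{-1})$ with a non-zero solution of $y''+k^2y=0$ and its derivative. Also $F=r+\text{const}+\cO(r^{-1})$. Hence square integrability forces $u_-=0$. Regularity at the origin forces $u_+$ to be a multiple of $e^{-\kappa F}w$, where $w$ is the solution behaving like $r^\ell$ at $0$. This function does give a zero mode, and \eqref{eq:tail} follows.
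\end{proof}

In particular $\mathcal C\Psi=\Psi$ and $|\Psi|_1\le C\langle r\rangle^{-1/2}e^{-\kappa r}$.

\begin{proposition}\label{prop:nondeg}
Assume the first two conditions of Assumption \ref{as:1}.
\begin{enumerate}[\rm(a)]
\item If $n=-1$ and $|a|\le2\kappa rf$, then $\ker H_0=\C\Psi$.
\item If $0\le a\le1$, the kernel is one-dimensional once $a$ is replaced by $a+\epsilon r^2e^{-r^2}$, for all small $\epsilon\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be a zero mode in a sector $j\ne0$. Using $\mathcal C$, we may assume $j\ge1$.

(a) Here $\ell=0$, $m=a/2$, and $u_\pm e^{ij\theta}\in H^2(\R^2)$. Pair the equation \eqref{eq:sector} for $u_+$ with $u_-$, pair the one for $u_-$ with $u_+$, and subtract. We obtain
\[\int_0^\infty\Big[\Big(\frac{\kappa f}r+\frac m{r^2}\Big)|u_+|^2+\Big(\frac{\kappa f}r-\frac m{r^2}\Big)|u_-|^2\Big]r\dd r=0 .\]
Both coefficients are non-negative, and positive for large $r$. So $u$ vanishes for large $r$, hence everywhere by uniqueness for \eqref{eq:sector}.

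(b) Here $0\le m\le1$. The perturbation preserves the sectors, and its derivative at $\epsilon=0$ is the quadratic form
\[-n\int e^{-r^2}\big((j+m)|u_1|^2+(j-m)|u_2|^2\big)\dd x .\]
If it vanishes on $u$, then $u_1=0$. Equation \eqref{eq:sector} then gives $Qu_2=2\kappa jfu_2/r$, so $u_2$ is a multiple of $f^{-1/2}r^{j-1/2}$, and $u=0$. The form is thus definite on the kernel in each sector $j\neq0$. Since $0$ is an isolated eigenvalue of finite multiplicity, first order perturbation theory moves all these eigenvalues away from $0$.
\end{proof}

\subsection{An Agmon estimate for one vortex}

From now on Assumption \ref{as:1} is in force. We fix a smooth function $\xi$, supported in the unit disc, with $\mathcal C\xi=\xi$ and $\langle\xi,\Psi\rangle=1$. The operator
\[\cP_0(u,z)=(H_0u+z\xi,\ \langle\xi,u\rangle)\]
on $L^2\oplus\C$ is self-adjoint and Fredholm. If $\cP_0(u,z)=0$, pairing with $\Psi$ gives $z=0$. Then $u\in\C\Psi$ and $\langle\xi,u\rangle=0$, so $u=0$. Hence $\cP_0$ is invertible.

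\begin{lemma}\label{lem:one}
Let $0<\varepsilon\le\kappa/2$ and $\omega=\varepsilon+\frac\kappa4\langle x\rangle^{-5/4}$. Let $\Phi$ be bounded and Lipschitz, with $\Phi(0)=0$ and $|\nabla\Phi|\le\kappa-\varepsilon$. Then, for $(u,z)$ in the domain of $\cP_0$,
\[\|u\|_++|z|\le C\big(\|H_0u+z\xi\|_-+|\langle\xi,u\rangle|\big),\]
with $C$ independent of $\varepsilon$ and $\Phi$.
\end{lemma}

\begin{proof}
The map $Y(x)=x-\frac x{2r}\int_0^r\langle s\rangle^{-5/4}\dd s$ moves points by a bounded distance. Since $\langle s\rangle^{-5/4}$ is decreasing, $\|\mathrm dY\|\le1-\frac12\langle r\rangle^{-5/4}$. Replacing $\Phi$ by $\Phi\circ Y$ changes the norms by bounded factors, so we may assume $|\nabla\Phi|\le\kappa-\omega$.

Outside a fixed disc we have $\beta\le\varepsilon_0\omega$. We use Lemma \ref{lem:ext} there, after a cutoff, and interior elliptic estimates in a larger fixed disc $B\supset\operatorname{supp}\xi$. This gives
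\begin{equation}\label{eq:apriori}
\|u\|_+\le C\big(\|H_0u\|_-+\|u\|_{L^2(B)}\big).
\end{equation}
The same holds with $-\Phi$ in place of $\Phi$. Both bounds extend from $C_c^\infty$ to the domain of $H_0$, since the weights are bounded above and below.

It remains to bound $\mathcal N=(\|u\|_{L^2(B)}^2+|z|^2)^{1/2}$, which we do by duality. Let $(u',z')=\cP_0^{-1}(\mathbf 1_Bu,z)$. Then $\|u'\|+|z'|\le C\mathcal N$, and $H_0u'=\mathbf 1_Bu-z'\xi$ is supported in $B$. By \eqref{eq:apriori} for $-\Phi$, we have $\|\omega^{1/2}e^{-\Phi}u'\|\le C\mathcal N$. Therefore
\[\mathcal N^2=\langle(u',z'),\cP_0(u,z)\rangle\le C\mathcal N\big(\|H_0u+z\xi\|_-+|\langle\xi,u\rangle|\big),\]
and we conclude with \eqref{eq:apriori}.
\end{proof}

\section{The multiple vortex problem}\label{sec:multi}

We now add Assumption \ref{as:2}, and take $R$ large. Note that $\rho=\rho_\gamma f(|\cdot-\gamma|)$ and $p=b_\gamma+p_0(\cdot-\gamma)$ for every $\gamma$. Using these identities for the nearest vortex, we see that for each fixed $c>0$,
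\begin{equation}\label{eq:far}
\beta\le CR^{-2}\quad\text{where }\dist(x,\Gamma)\ge cR .
\end{equation}
It follows that \eqref{eq:as2} holds, with a larger constant, wherever $\dist(x,\Gamma\setminus\{\gamma\})\ge cR$.

For each $\gamma$ we choose a determination $\vartheta_\gamma$ of $\frac12\arg q_\gamma$ at $\gamma$. It extends continuously to any convex set containing $\gamma$ and no other vortex. After the change of gauge by $-\vartheta_\gamma$ and a translation, $(\psi,A)$ becomes $(\rho_\gamma\psi_0,A_0+b_\gamma)$. In this gauge,
\begin{equation}\label{eq:local}
H=H_0+\cO(R^{-1})\quad\text{on }B(\gamma,R/2).
\end{equation}
We set
\[\Psi_\gamma=e^{i\vartheta_\gamma\tau}\Psi(\cdot-\gamma),\qquad\xi_\gamma=e^{i\vartheta_\gamma\tau}\xi(\cdot-\gamma),\qquad Gz=\sum_\gamma z_\gamma\xi_\gamma ,\]
and consider the self-adjoint operator
\[\cP(u,z)=(Hu+Gz,\ G^*u)\quad\text{on }L^2\oplus\ell^2(\Gamma).\]
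Let $\chi_\gamma=\chi_0((\cdot-\gamma)/R)$, where $\chi_0$ is a real cutoff equal to $1$ on $B(0,\frac14)$ and supported in $B(0,\frac12)$. Finally, with $(\delta_\gamma)$ the canonical basis of $\ell^2(\Gamma)$, define $J_0\delta_\gamma=\chi_\gamma\Psi_\gamma$.

\begin{theorem}\label{thm:red}
For large $R$, $\cP$ has a uniformly bounded inverse. Define $\varphi_\gamma$ and $T$ by $\cP^{-1}(0,\delta_\gamma)=(\varphi_\gamma,-iT\delta_\gamma)$, that is,
\begin{equation}\label{eq:phi}
H\varphi_\gamma=\sum_{\gamma'}iT_{\gamma'\gamma}\,\xi_{\gamma'},\qquad G^*\varphi_\gamma=\delta_\gamma .
\end{equation}
Then $T$ is real and antisymmetric, and \eqref{eq:red} holds with a unitary map $U$ such that $\|U-J_0\|\le C/R$. Moreover, there is a constant $\Lambda$ such that, with $\kappa_R=\kappa-\Lambda/R$,
\begin{equation}\label{eq:decay}
|T_{\gamma'\gamma}|+\|\varphi_\gamma\|_{L^2(B(\gamma',1))}\le Ce^{-\kappa_R|\gamma-\gamma'|}.
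\end{equation}
\end{theorem}

\subsection{A global Agmon estimate}

\begin{proposition}\label{prop:global}
There are $\Lambda\geq1$ and $C>0$ such that the following holds for large $R$. Let $\Lambda/R\le\varepsilon\le\kappa/2$ and $\omega=\varepsilon+\frac\kappa4\langle\dist(x,\Gamma)\rangle^{-5/4}$. Let $\Phi$ be bounded and Lipschitz, with $|\nabla\Phi|\le\kappa-\varepsilon$. Then, for $(u,z)$ in the domain of $\cP$,
\[\|u\|_++\|e^\Phi z\|_{\ell^2}\le C\big(\|Hu+Gz\|_-+\|e^\Phi G^*u\|_{\ell^2}\big).\]
\end{proposition}

\begin{proof}
By density we may take $u\in C_c^\infty$. Let $\chi_\infty=1-\sum_\gamma\chi_\gamma$.

For each $\gamma$, we apply Lemma \ref{lem:one} to $(\chi_\gamma u,z_\gamma)$, in the gauge of \eqref{eq:local} and with the weight $\Phi-\Phi(\gamma)$. The two definitions of $\omega$ agree on $B(\gamma,R/2)$. On the support of $\chi_\infty$ we have $\omega\le2\varepsilon$, and $\beta\le\varepsilon_0\varepsilon$ by \eqref{eq:far}. So we may apply Lemma \ref{lem:ext} to $\chi_\infty u$, with the constant function $\varepsilon$ in place of $\omega$.

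The commutators with the cutoffs and the remainder in \eqref{eq:local} are pointwise bounded by $CR^{-1}|u|_1\le C\Lambda^{-1}\omega|u|_1$. The supports overlap at most twice. Summing the squares of all these estimates, we find
\[\|u\|_++\|e^\Phi z\|_{\ell^2}\le C\big(\|Hu+Gz\|_-+\|e^\Phi G^*u\|_{\ell^2}\big)+C\Lambda^{-1}\|u\|_+ ,\]
with $C$ independent of $\Lambda$. It suffices to fix $\Lambda$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

Proposition \ref{prop:global} with $\varepsilon=\kappa/2$ and $\Phi=0$ shows that the self-adjoint operator $\cP$ is invertible, with $\|\cP^{-1}\|\le C_1$. We write
\[\cP^{-1}=\begin{pmatrix}\mathcal E&J\\ J^*&-iT\end{pmatrix},\qquad J\delta_\gamma=\varphi_\gamma .\]
If $(\varphi_\gamma,T\delta_\gamma)$ solves \eqref{eq:phi}, so does $(\mathcal C\varphi_\gamma,\overline{T\delta_\gamma})$. By uniqueness $T$ is real. Since $iT$ is self-adjoint, $T$ is antisymmetric. To get \eqref{eq:decay}, apply Proposition \ref{prop:global} to $(\varphi_\gamma,-iT\delta_\gamma)$ with $\varepsilon=\Lambda/R$ and $\Phi=\min(\kappa_R|x-\gamma|,j)$, and let $j\to\infty$.

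By \eqref{eq:local} and the decay of $\Psi$, we have $\|H\chi_\gamma\Psi_\gamma\|\le C/R$. These functions have disjoint supports, so $\|HJ_0\|\le C/R$. Also $G^*J_0=1$, and $J_0^*J_0-1$ is exponentially small. Applying $\cP^{-1}$ to $\cP(J_0z,0)=(HJ_0z,z)$, we obtain
\[\|J-J_0\|+\|T\|\le C/R .\]

Let $c_0=1/(2C_1)$ and $\Pi=\mathbf 1_{[-c_0,c_0]}(H)$. Since $HJ=iGT$, we have $\|(1-\Pi)J\|\le c_0^{-1}\|HJ\|\le C/R$. Thus $\|\Pi J-J_0\|\le C/R$, and $S=J^*\Pi J$ satisfies $\|S-1\|\le C/R$. Hence $U=\Pi JS^{-1/2}$ is an isometry, with $\|U-J_0\|\le C/R$.

For $u\in\operatorname{Ran}\Pi$, the identity $u=\mathcal EHu+JG^*u$ gives $\|u-\Pi JG^*u\|\le\frac12\|u\|$. So $\Pi JG^*$ is invertible on $\operatorname{Ran}\Pi$, and $U$ maps onto $\operatorname{Ran}\Pi$. Finally,
\[U^*HU=U^*HJS^{-1/2}=(U^*G)\,(iT)\,S^{-1/2},\]
and $\|U^*G-1\|=\|(U-J_0)^*G\|\le C/R$. This proves \eqref{eq:red}. \qed

\section{Estimates on the hopping coefficients}\label{sec:hop}

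Let $\theta_\gamma=\arg(x-\gamma)$ and $\Theta_\gamma=\vartheta_\gamma+\ell\theta_\gamma$. Since $2\ell=n+1$,
\begin{equation}\label{eq:Theta}
\Psi_\gamma=g(|x-\gamma|)\,e(\Theta_\gamma),\qquad2\Theta_\gamma=\arg\psi+\theta_\gamma\pmod{2\pi}.
\end{equation}
On the open segment of a link, $\Theta_\gamma-\Theta_{\gamma'}$ is therefore equal to $\pm\pi/2$ modulo $2\pi$, and by continuity it is constant. We define
\begin{equation}\label{eq:sign}
s_{\gamma\gamma'}=\sin(\Theta_\gamma-\Theta_{\gamma'})\quad\text{on this segment}.
\end{equation}

\begin{theorem}\label{thm:hop}
For a link of length $L$, we have $T_{\gamma'\gamma}=s_{\gamma'\gamma}\,t(L)+\cO(R^{-5/4}e^{-\kappa L})$.
\end{theorem}

Theorem \ref{thm:main} follows from Theorems \ref{thm:red} and \ref{thm:hop}, except for the flux rule, which is proved in Section \ref{sec:rule}.

We place $\gamma$ at the origin and write $\gamma'=L\nu$, with $\nu$ a unit vector. Let $x_\parallel=x\cdot\nu$, let $x_\perp$ be the transverse coordinate, and set $r=|x|$, $r'=|x-\gamma'|$. We work in the slab
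\[\Omega=\{L/3\le x_\parallel\le2L/3\}.\]
Recall that $R\le L\le R/\eta$, so that $e^{\kappa_RL}$ and $e^{\kappa L}$ are comparable.

\subsection{An approximation lemma}

Let $\zeta$ be a cutoff with bounded derivatives, equal to $1$ within distance $\eta R/4$ of the segment $[0,\frac34L\nu]$, and supported within distance $\eta R/2$ of it. On its support, $r\le CR$, the phase $\vartheta_\gamma$ is defined, and \eqref{eq:as2} holds with a larger constant.

\begin{lemma}\label{lem:approx}
We have
\[\big\|e^{\kappa x_\parallel}|\zeta\Psi_\gamma|_1\big\|_{L^2(\Omega)}\le CR^{1/4},\qquad\big\|e^{\kappa x_\parallel}|\varphi_\gamma-\zeta\Psi_\gamma|_1\big\|_{L^2(\Omega)}\le CR^{-1/2}.\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:tail} and from
\begin{equation}\label{eq:angle}
\int_0^{2\pi}e^{-2\kappa r(1-\cos\theta)}\dd\theta\le C\langle r\rangle^{-1/2}.
\end{equation}

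For the second, we correct $\Psi_\gamma$ for the superflow $b=b_\gamma$ of the other vortices. Let $\zeta_0$ be a cutoff which vanishes for $r\le1$ and equals $1$ for $r\ge2$. Set
\[\widetilde\Psi=(1+\zeta_0X(b))\Psi_\gamma,\qquad W=\zeta\widetilde\Psi,\]
where the matrix $X(b)$ acts in the real gauge. Then $G^*W=\delta_\gamma$.

On $\operatorname{supp}\zeta\cap\{r\ge2\}$, write $H$ and $H_0$ in their real gauges, where $\Psi_\gamma$ and $\Psi$ have the same expression. We have $\rho=\rho_\gamma f$, $p=p_0+b$ and $R^{-2}\le CR^{-1}r^{-1}$. So \eqref{eq:real} and \eqref{eq:comm} give
\[\tau H=\tau H_0+2i\tau\,b\cdot\nabla+\cO(R^{-1}r^{-1}),\qquad[\tau H_0,X(b)]=-2i\tau\,b\cdot\nabla+\cO(R^{-1}r^{-1}).\]
The terms in $b\cdot\nabla$ cancel in $H\widetilde\Psi$. For $r\le2$ we simply use \eqref{eq:local}. Hence
\begin{equation}\label{eq:res}
|H\widetilde\Psi|\le CR^{-1}\langle r\rangle^{-3/2}e^{-\kappa r}\quad\text{on }\operatorname{supp}\zeta .
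\end{equation}

Take $\varepsilon=\Lambda/R$ and $\Phi=\kappa_R\min(x_\parallel,2L/3)$. On the support of $\nabla\zeta$ we have $\kappa r-\Phi\ge cR$, so $\|[H,\zeta]\widetilde\Psi\|_-$ is exponentially small. On the support of $\zeta$ we have $e^\Phi\le Ce^{\kappa x_\parallel}$. Using $\omega^{-1}\le C\langle r\rangle^{5/4}$, \eqref{eq:angle} and \eqref{eq:res}, we find
\[\|HW\|_-^2\le CR^{-2}\int_0^\infty\langle r\rangle^{\frac54-3-\frac12}\,r\dd r+Ce^{-cR}\le CR^{-2}.\]
Now $\cP(\varphi_\gamma-W,-iT\delta_\gamma)=(-HW,0)$. Since $HW$ has compact support, we may truncate $\Phi$ from below and apply Proposition \ref{prop:global}. This gives $\|\varphi_\gamma-W\|_+\le C/R$. As $\omega\ge1/R$, and $e^\Phi\ge ce^{\kappa x_\parallel}$ on $\Omega$, the second bound holds with $W$ in place of $\zeta\Psi_\gamma$. By the first bound and \eqref{eq:as2}, the difference $W-\zeta\Psi_\gamma$ contributes only $\cO(R^{-3/4})$.
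\end{proof}

Exchanging the two vortices gives the same bounds for $\varphi_{\gamma'}$, with a cutoff $\zeta'$ and the weight $e^{\kappa(L-x_\parallel)}$.

\subsection{Proof of Theorem \ref{thm:hop}}

Let $\chi=\chi(x_\parallel)$ be smooth, equal to $1$ for $x_\parallel\le L/3$ and to $0$ for $x_\parallel\ge2L/3$, with $|\chi'|\le C/R$. We insert \eqref{eq:phi} in
\[\langle\varphi_{\gamma'},[H,\chi]\varphi_\gamma\rangle=\langle H\varphi_{\gamma'},\chi\varphi_\gamma\rangle-\langle\varphi_{\gamma'},\chi H\varphi_\gamma\rangle .\]
The terms containing $\xi_\gamma$ give $iT_{\gamma'\gamma}$, and those containing $\xi_{\gamma'}$ vanish. By \eqref{eq:decay}, any other vortex $\gamma''$ contributes at most $C\exp(-\kappa_R(|\gamma''-\gamma|+|\gamma''-\gamma'|))$. By the definition of a link,
\[|\gamma''-\gamma|+|\gamma''-\gamma'|\ge L+c\,(R+|\gamma''-\gamma|).\]
Since $\Gamma$ is $R$-separated, these contributions sum to $\cO(e^{-\kappa L-cR})$. Computing the commutator and integrating by parts, we get
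\begin{equation}\label{eq:flux}
iT_{\gamma'\gamma}=-\int_\Omega\chi'(x_\parallel)\,\mathcal J(\varphi_{\gamma'},\varphi_\gamma)\dd x+\cO(e^{-\kappa L-cR}).
\end{equation}
Here $\mathcal J$ is the current in the direction $\nu$,
\[\mathcal J(u',u)=\langle u',\tau\,\nu\cdot\nabla_Au\rangle-\langle\nu\cdot\nabla_Au',\tau u\rangle+2\kappa\langle u',\tau\sigma_\psi u\rangle,\qquad
\sigma_\psi=\begin{pmatrix}0&\psi e^{i\theta_0}\\ \overline\psi e^{-i\theta_0}&0\end{pmatrix},\]
where $\theta_0=\arg\nu$ and the products are taken in $\C^2$.

We have $|\mathcal J(u',u)|\le C|u'|_1|u|_1$, and the two weights in Lemma \ref{lem:approx} have product $e^{\kappa L}$. Replacing $\varphi_\gamma,\varphi_{\gamma'}$ by $\zeta\Psi_\gamma,\zeta'\Psi_{\gamma'}$ in \eqref{eq:flux} therefore costs at most
\[CR^{-1}R^{1/4}R^{-1/2}e^{-\kappa L}=CR^{-5/4}e^{-\kappa L}.\]
We may then restrict the integral to $|x_\perp|\le\eta R/4$, where $\zeta=\zeta'=1$. Indeed, $r+r'\ge L+cR$ on the rest of $\Omega$.

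In this region $\rho=1+\cO(R^{-2})$ and $p=\cO(R^{-1})$. By \eqref{eq:Theta},
\[\nabla_Ae(\Theta_\gamma)=i\tau\big(\tfrac12\nabla\theta_\gamma-p\big)e(\Theta_\gamma)=\cO(R^{-1}),\qquad\sigma_\psi e(\Theta_\gamma)=\rho\,e(\Theta_\gamma+\theta_0-\theta_\gamma),\]
and also $\nabla_Ae(\Theta_{\gamma'})=\cO(R^{-1})$. Next, $\langle e(\Theta'),\tau e(\Theta)\rangle=2i\sin(\Theta-\Theta')$. The angles $\Theta_\gamma-\Theta_{\gamma'}$ and $\Theta_\gamma+\theta_0-\theta_\gamma-\Theta_{\gamma'}$ both equal $s_{\gamma\gamma'}\pi/2+\cO(|x_\perp|/R)$, so their sines equal $s_{\gamma\gamma'}+\cO(x_\perp^2/R^2)$. Finally, $\nu\cdot\nabla r$ and $-\nu\cdot\nabla r'$ equal $1+\cO(x_\perp^2/R^2)$. The principal part of $\mathcal J(\Psi_{\gamma'},\Psi_\gamma)$ is thus
\[2i\,s_{\gamma\gamma'}\big[g(r')\,(g'+\kappa g)(r)+g(r)\,(g'+\kappa g)(r')\big].\]
Inserting \eqref{eq:tail} and using $s_{\gamma\gamma'}=-s_{\gamma'\gamma}$, we obtain
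\begin{equation}\label{eq:J}
\mathcal J(\Psi_{\gamma'},\Psi_\gamma)=2i\,s_{\gamma'\gamma}\,kK^2\,\frac{e^{-\kappa(r+r')}}{\sqrt{rr'}}\Big[\sin\big(k(r+r')+2\delta\big)+\cO\Big(\frac1R+\frac{x_\perp^2}{R^2}\Big)\Big].
\end{equation}

It remains to integrate in $x_\perp$. We have $r+r'\ge L+cx_\perp^2/R$, and
\[r+r'=L+\frac{L\,x_\perp^2}{2x_\parallel(L-x_\parallel)}+\cO\Big(\frac{x_\perp^4}{R^3}\Big),\qquad rr'=x_\parallel(L-x_\parallel)\Big(1+\cO\Big(\frac{x_\perp^2}{R^2}\Big)\Big).\]
The remainder in \eqref{eq:J} therefore integrates to $\cO(R^{-3/2}e^{-\kappa L})$. The main term reduces to a complex Gaussian integral:
\[\int_{|x_\perp|\le\eta R/4}\frac{e^{-(\kappa-ik)(r+r')}}{\sqrt{rr'}}\dd x_\perp=e^{-(\kappa-ik)L}\Big(\sqrt{\frac{2\pi}{(\kappa-ik)L}}+\cO(R^{-3/2})\Big),\]
uniformly in $x_\parallel$. Here $(\kappa-ik)^{-1/2}=\mu^{-1/4}e^{\frac i2\arctan(k/\kappa)}$. Multiplying by $e^{2i\delta}$ and taking the imaginary part, we see that the integral of \eqref{eq:J} in $x_\perp$ is $is_{\gamma'\gamma}t(L)+\cO(R^{-3/2}e^{-\kappa L})$. Since $-\int\chi'=1$, the theorem follows from \eqref{eq:flux}. \qed

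\subsection{The flux rule}\label{sec:rule}

Consider a polygon as in Theorem \ref{thm:main} (iii), with interior angles $\alpha_j$, so that $\sum\alpha_j=(N-2)\pi$. Follow its sides counterclockwise, avoiding each vertex by a small arc inside the polygon. Along this loop, a continuous determination $\vartheta$ of $\frac12\arg\psi$ increases by $n\pi N_0$.

We follow the phase $\Theta$, equal to $\Theta_{\gamma_j}$ on the arc around $\gamma_j$ and on the two adjacent half-sides. By \eqref{eq:Theta}, $\Theta-\vartheta$ is constant on each half-side, and decreases by $\alpha_j/2$ along the arc around $\gamma_j$. By \eqref{eq:sign}, it jumps by $\frac\pi2s_{\gamma_{j+1}\gamma_j}$ at the middle of each side. After one turn, $\Theta$ is back to its initial value. Hence
\[\frac\pi2\sum_js_{\gamma_{j+1}\gamma_j}-\frac\pi2(N-2)=-n\pi N_0\pmod{2\pi}.\]
Since $e^{i\pi s/2}=is$ for $s=\pm1$, this is (iii). The proof of Theorem \ref{thm:main} is complete. \qed

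\subsection{Proofs of Theorem \ref{thm:two} and Corollary \ref{cor}}

In Theorem \ref{thm:two}, Assumption \ref{as:2} holds with $M$ independent of $R$, and the two vortices form a link. By \eqref{eq:red}, $E(R)=|T_{0\gamma}|(1+\cO(1/R))$, and (ii) gives the asymptotic formula.

The coefficients of $H$ depend continuously on $R$ in the uniform norm, and we can choose $\vartheta_0$ and $\vartheta_\gamma$ continuously in $R$. Then $\cP^{-1}$ and $T_{0\gamma}$ are continuous in $R$, and $s_{0\gamma}$ is constant. By (ii), $R^{1/2}e^{\kappa R}T_{0\gamma}$ is a non-zero constant times $\sin(kR+\alpha)+\cO(R^{-3/4})$. It therefore vanishes within distance $\cO(j^{-3/4})$ of $(j\pi-\alpha)/k$, for each large $j$. This proves Theorem \ref{thm:two}.\\

We turn to Corollary \ref{cor}. Nearest neighbors form links, with $\eta=\frac14$. Let $\mathsf S$ be the matrix with entries $s_{\gamma\gamma'}$ for nearest neighbors and $0$ otherwise. By (i) and Schur's test, the other entries of $T$ form a matrix of norm $\cO(e^{-\sqrt3\kappa R})$. Since $|t(R)|\ge cR^{-1}e^{-\kappa R}$, Theorem \ref{thm:main} gives
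\begin{equation}\label{eq:lattice}
\big\|\,t(R)^{-1}U^*HU-i\mathsf S\,\big\|\le CR^{-1/4}.
\end{equation}

By (iii), $i\mathsf S$ has flux $\pi/2$ through every triangle. This determines it up to conjugation by a diagonal matrix of signs. It is the familiar model of \cite{GS,LLPT}, which is periodic with two sites per cell. After a change of basis, its Bloch matrix is $2\,\mathbf d(\lambda)\cdot(\sigma_1,\sigma_2,\sigma_3)$, with Pauli matrices $\sigma_j$ and
\[\mathbf d(\lambda)=\big(\cos\lambda_1,\ \cos\lambda_2,\ \pm\cos(\lambda_1+\lambda_2)\big).\]
Here $\lambda$ runs over $(\R/2\pi\mathbf Z)^2$, which covers the Brillouin zone twice. The range of $|\mathbf d|^2$ is $[\frac34,3]$, so \eqref{eq:lattice} gives the statement on the spectrum. The map $\mathbf d/|\mathbf d|$ has degree $\pm2$, as one sees by counting the preimages of a pole. Thus the two bands of $i\mathsf S$ have opposite Chern numbers $\pm1$. We use the standard fact that a band projection $P_0$ of such an operator commutes with $Z$ modulo compact operators, and that the index of $P_0ZP_0$ is its Chern number, up to a fixed sign convention \cite{ASS,BES}.

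Let $P_0$ be the projection on the negative spectrum of $t(R)\,i\mathsf S$, and let $P_1=U^*\mathbf 1_{[-c_0,0)}(H)U$. By \eqref{eq:lattice}, $\|P_1-P_0\|\le CR^{-1/4}$. The point $x_0$ is at distance $R/\sqrt3>R/2$ from $\Gamma$, so $|Z(x)-Z(\gamma)|\le C|x-\gamma|/R$ on the support of $\chi_\gamma$. Hence $\|ZJ_0-J_0Z\|\le C/R$, and Theorem \ref{thm:red} gives $\|U^*ZU-Z\|\le C/R$. Consequently $P_1U^*ZUP_1+1-P_1$ is within distance $\cO(R^{-1/4})$ of $P_0ZP_0+1-P_0$, which is unitary modulo compact operators. It is therefore Fredholm, with the same index $\nu_0\operatorname{sign}t(R)$. This index is the Chern number of $\mathbf 1_{[-c_0,0)}(H)$. \qed

\begin{thebibliography}{99}

\bibitem{ASS} J.~E. Avron, R.~Seiler, and B.~Simon. Charge deficiency, charge transport and comparison of dimensions. \emph{Comm. Math. Phys.}, 159:399--422, 1994.

\bibitem{BES} J.~Bellissard, A.~van Elst, and H.~Schulz-Baldes. The noncommutative geometry of the quantum Hall effect. \emph{J. Math. Phys.}, 35:5373--5451, 1994.

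\bibitem{Bi} R.~R. Biswas. Majorana fermions in vortex lattices. \emph{Phys. Rev. Lett.}, 111:136401, 2013.

\bibitem{BFG} K.~Buck, C.~L. Fefferman, J.~G\'omez-Serrano, A.~Hayat, J.~Shapiro, and M.~I. Weinstein. Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant. \emph{arXiv:2609.21078}, 2026.

\bibitem{CLGD09} M.~Cheng, R.~M. Lutchyn, V.~Galitski, and S.~Das Sarma. Splitting of Majorana-fermion modes due to intervortex tunneling in a $p_x+ip_y$ superconductor. \emph{Phys. Rev. Lett.}, 103:107001, 2009.

\bibitem{CLGD10} M.~Cheng, R.~M. Lutchyn, V.~Galitski, and S.~Das Sarma. Tunneling of anyonic Majorana excitations in topological superconductors. \emph{Phys. Rev. B}, 82:094504, 2010. arXiv:1006.0452.

\bibitem{FSW} C.~L. Fefferman, J.~Shapiro, and M.~I. Weinstein. Magnetic double-wells: absence of tunneling. \emph{arXiv:2509.02857}, 2025.

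\bibitem{GS} E.~Grosfeld and A.~Stern. Electronic transport in an array of quasiparticles in the $\nu=5/2$ non-Abelian quantum Hall state. \emph{Phys. Rev. B}, 73:201303, 2006.

\bibitem{GR} V.~Gurarie and L.~Radzihovsky. Zero modes of two-dimensional chiral $p$-wave superconductors. \emph{Phys. Rev. B}, 75:212509, 2007.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. Multiple wells in the semiclassical limit. I. \emph{Comm. Partial Differential Equations}, 9:337--408, 1984.

\bibitem{Iv} D.~A. Ivanov. Non-Abelian statistics of half-quantum vortices in $p$-wave superconductors. \emph{Phys. Rev. Lett.}, 86:268--271, 2001.

\bibitem{KS} N.~B. Kopnin and M.~M. Salomaa. Mutual friction in superfluid $^3$He: effects of bound states in the vortex core. \emph{Phys. Rev. B}, 44:9667--9677, 1991.

\bibitem{LLPT} V.~Lahtinen, A.~W.~W. Ludwig, J.~K. Pachos, and S.~Trebst. Topological liquid nucleation induced by vortex-vortex interactions in Kitaev's honeycomb model. \emph{Phys. Rev. B}, 86:075115, 2012.

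\bibitem{LF} T.~Liu and M.~Franz. Electronic structure of topological superconductors in the presence of a vortex lattice. \emph{Phys. Rev. B}, 92:134519, 2015.

\bibitem{MM} T.~Mizushima and K.~Machida. Splitting and oscillation of Majorana zero modes in the $p$-wave BCS-BEC evolution with plural vortices. \emph{Phys. Rev. A}, 82:023624, 2010.

\bibitem{Mo} L.~Morin. Tunneling effect between radial electric wells in a homogeneous magnetic field. \emph{arXiv:2309.15713}, 2023.

\bibitem{PPF} V.~Pathak, S.~Plugge, and M.~Franz. Majorana bound states in vortex lattices on iron-based superconductors. \emph{arXiv:2012.10588}, 2020.

\bibitem{RG} N.~Read and D.~Green. Paired states of fermions in two dimensions with breaking of parity and time-reversal symmetries and the fractional quantum Hall effect. \emph{Phys. Rev. B}, 61:10267--10297, 2000.

\bibitem{SW} J.~Shapiro and M.~I. Weinstein. Tight-binding reduction and topological equivalence in strong magnetic fields. \emph{Adv. Math.}, 403:108343, 2022.

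\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski. Elementary linear algebra for advanced spectral problems. \emph{Ann. Inst. Fourier}, 57:2095--2141, 2007.

\end{thebibliography}

\end{document}
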